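\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\SK}{\mathsf{SK}}
\newcommand{\SKp}{\mathsf{SK_{Perf}}}
\newcommand{\FPos}{\mathsf{FPos}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Idl}{\mathrm{Idl}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dg}{\mathsf{d}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\perf}{\mathsf{p}}
\newcommand{\wb}{\mathord{\Downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\Sier}{\mathbb{S}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\gen}[2]{\langle #1,#2\rangle}
\newcommand{\lift}[1]{\mathrel{\overline{K}({#1})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
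\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{De Groot duals of functors on stably compact locales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every endofunctor on stably compact locales which preserves perfect maps and their cofiltered limits has a unique de Groot dual, and that the dual can be computed on finite posets. The proof is constructive. It rests on a classification: such functors correspond exactly to order-preserving functors defined on finite posets. A counterexample shows that the hypothesis on limits cannot be dropped. The known dualities of powerlocales and of spaces of valuations become instances of one theorem about capacities with values in an arbitrary stably compact locale. We also treat the generalised powerlocales of Venema, Vickers, and Vosmaer. When the underlying set functor preserves finite sets, we show that they are self-dual and that they preserve compactness, as those authors conjectured.
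\end{abstract}

\section{Introduction}\label{sec:intro}

Many functors $F$ on stably compact spaces have a partner $G$ such that
\begin{equation}\label{eq:dual}
  F(X)^{\dg}\cong G(X^{\dg}),
\end{equation}
where $X^{\dg}$ is the de Groot dual of $X$. Vickers~\cite{VickersEnt} proved this for the upper and lower powerlocales. Goubault-Larrecq~\cite{GL} proved it classically for a range of models of choice, including the Plotkin and probabilistic powerdomains, games, and previsions. Kawai~\cite{Kawai} gave constructive proofs for the upper, lower, double, and Vietoris powerlocales and for the spaces of valuations. In each of these results the functor is given in advance, and a suitable description of it has to be found and dualised.

In this paper, we prove \eqref{eq:dual} for a whole class of functors. Call an endofunctor of the category of stably compact locales and locale maps a \emph{construction} if it preserves perfect maps. This much is needed for the naturality of \eqref{eq:dual} to make sense, since only perfect maps have duals. Call a construction \emph{finitary} if it also preserves cofiltered limits of perfect maps. Our main results (Theorems~\ref{thm:classification} and~\ref{thm:main}) are as follows.
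\begin{enumerate}
\item For every finitary construction $F$ there is a construction $G$, unique up to isomorphism, which satisfies \eqref{eq:dual} naturally in $X$. It is again finitary.
\item For finitary $F$ and $G$, any natural isomorphism \eqref{eq:dual} on finite posets extends uniquely to all stably compact locales.
\item Finitary constructions are equivalent, by restriction, to order-preserving functors from finite posets to stably compact locales and perfect maps.
\end{enumerate}
The formula $G(X)=F(X^{\dg})^{\dg}$ defines $G$ on perfect maps only; the content of the first statement is that $G$ acts on all locale maps. We assume no presentation of $F$ and no compatibility with the order on maps.

It is natural to ask whether the first two statements hold for all constructions. They do not, even for locally continuous ones (Theorem~\ref{thm:counter}). Two things survive without any hypothesis on limits. It is enough to check \eqref{eq:dual} on spectral locales (Theorem~\ref{thm:spectral}), and there is an exact criterion for an order-preserving dual to exist (Proposition~\ref{prop:criterion}).

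We give two families of applications. The first consists of locales of capacities, with values in any stably compact locale and subject to any set of inequalities (Theorem~\ref{thm:capacity}). It contains the dualities of powerlocales and valuations in~\cite{Kawai}. The second consists of the generalised powerlocales $V_K$ of Venema, Vickers, and Vosmaer~\cite{VVV}, where $K$ is a set functor. For $K$ preserving finite sets, they proved that $V_K$ preserves the conjunction of compactness and zero-dimensionality, and conjectured in their final section that it preserves compactness. We prove the conjecture, and show that $V_K$ is then a self-dual construction (Theorem~\ref{thm:VVV}).

Except in Sections~\ref{sec:nonfinitary} and~\ref{sec:VVV}, we use neither excluded middle nor choice. Unlike~\cite{Kawai}, we use power sets freely. The results of~\cite{Kawai} on the patch topology and the Scott topology are outside our scope, because these are not covariant functors on all locale maps.

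\subsubsection*{Related works}
The closest works are~\cite{VickersEnt,GL,Kawai}. The point-free symmetry between a stably compact space and its dual goes back to Jung and S\"underhauf~\cite{JS}; see also Escard\'o~\cite{Escardo}. It has recently been placed in wider settings by Abbadini and Jung~\cite{AJ} and by Marqu\`es~\cite{Marques}. The passage from zero-dimensional to continuous dualities is analysed by Kurz, Moshier, and Jung~\cite{KMJ}, and Lehner~\cite{Lehner} remarks that de Groot duality is a formal extension of Hochster duality. We know of no earlier theorem which produces duals for an abstractly specified class of functors.

Several of our tools have precedents. The description of perfect maps through the ideal completion is that of Banaschewski and Br\"ummer~\cite{BB}. Extending a functor from finitely presented algebras is a standard technique in coalgebraic logic~\cite{KR}. Our extension adds a continuity axiom, in the spirit of the Scott continuous predicate liftings of Bezhanishvili, de Groot, and Venema~\cite{BGV}. Preservation of inverse limits, embeddings, and surjections is part of Shchepin's notion of a normal functor on compact Hausdorff spaces~\cite{Shchepin}.

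\subsubsection*{Organisation}
Section~\ref{sec:prelim} collects the facts on locales that we need. Section~\ref{sec:extension} extends a functor from finite posets to all locales, and Section~\ref{sec:finitary} shows that every finitary construction arises in this way. Section~\ref{sec:duality} proves the duality theorem and examines its hypothesis. Section~\ref{sec:applications} contains the applications.

\section{Preliminaries on locales}\label{sec:prelim}

We write $\Omega X$ for the frame of a locale $X$ and $f^*$ for the frame homomorphism of a locale map $f$. Maps are ordered by $f\le g\iff f^*\le g^*$. Each $\Loc(X,Y)$ has directed joins, computed pointwise on opens, and composition preserves them. A functor is \emph{monotone} if it preserves the order on maps, and \emph{locally continuous} if it preserves their directed joins. We write $t\dashv p$ if $tp\le\id$ and $\id\le pt$. If moreover $pt=\id$, we call $t$ a \emph{left adjoint section} of $p$. Adjoints are unique, and monotone functors preserve them.

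Lattices are bounded. For a distributive lattice $S$, the \emph{spectral} locale $\Spec(S)$ has the frame $\Idl(S)$ of ideals of $S$. A locale $X$ is \emph{stably compact} if $\bigvee\colon\Idl(\Omega X)\to\Omega X$ has a left adjoint $\wb$ which preserves finite meets; then $\wb a=\{b\mid b\ll a\}$. Equivalently, $X$ is a retract of a spectral locale~\cite[VII.4.6]{Johnstone}. A map $f$ of stably compact locales is \emph{perfect} if $f^*$ has a Scott continuous right adjoint. Equivalently, $f^*$ preserves $\ll$, or again
\begin{equation}\label{eq:perfect}
  \wb\circ f^*=\Idl(f^*)\circ\wb .
\end{equation}
A map $p$ with a left adjoint $t$ is perfect, since $p^*\dashv t^*$. Let $\SK$ be the category of stably compact locales and locale maps, and $\SKp$ its subcategory of perfect maps. The perfect maps $\Spec(S)\to\Spec(S')$ correspond to the lattice homomorphisms $S'\to S$.

A \emph{finite poset} $P$ is a set $\{0,\dots,n-1\}$ with a decidable partial order. Let $D_P$ be its lattice of decidable upper sets. Up to isomorphism, these are exactly the finitely presented distributive lattices. We identify $P$ with $\Spec(D_P)$, so that a locale map $X\to P$ is a lattice homomorphism $D_P\to\Omega X$. The category $\FPos$ of finite posets and monotone functions is then a full subcategory of $\SKp$, and its finite limits are limits in $\Loc$. A spectral locale $Y$ is the limit of the cofiltered diagram of all perfect maps $Y\to P$. We write $\Sier$ for the poset $0<1$, and $\chi_a\colon X\to\Sier$ for the map classifying an open $a$.

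The \emph{de Groot dual} $X^{\dg}$ of a stably compact locale $X$ has as its frame the Scott open filters of $\Omega X$. We use the following facts; see~\cite[Section~6]{Kawai}. The assignment $X\mapsto X^{\dg}$ is an involution of $\SKp$ which reverses the order on maps, and we identify $X^{\dg\dg}$ with $X$. Moreover, $\Spec(S)^{\dg}\cong\Spec(S^{\op})$ naturally in $S$. In particular, $P^{\dg}\cong P^{\op}$ for finite posets.

For stably compact $X$, put $X^\sharp=\Spec(\Omega X)$. Each locale map $f\colon X\to Z$ gives a perfect map $f^\sharp\colon X^\sharp\to Z^\sharp$, monotonically in $f$. Define
\[
  r_X\colon X^\sharp\to X,\quad r_X^*=\wb,
  \qquad\qquad
  s_X\colon X\to X^\sharp,\quad s_X^*=\textstyle\bigvee .
\]
Then $s_X$ is a left adjoint section of $r_X$, so $r_X$ is perfect. The map $s_X$ is natural for all locale maps, and $r_X$ is natural for perfect maps by \eqref{eq:perfect}. Every $f\colon X\to Z$ in $\SK$ thus factors as
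\begin{equation}\label{eq:factor}
  f=(r_Zf^\sharp)\circ s_X,\qquad\text{with $r_Zf^\sharp$ perfect.}
\end{equation}

\begin{lemma}\label{lem:cancel}
Let $q$ and $g$ be maps in $\SK$. If $q$ has a section and $gq$ is perfect, then $g$ is perfect.
\end{lemma}
\begin{proof}
The homomorphism $q^*$ reflects the order and preserves directed joins, so it reflects $\ll$.
\end{proof}

A \emph{system} consists of a family $(X_i)$ of stably compact locales and a set of formal inequalities $\varphi\pi_i\le\psi\pi_j$, where $\varphi\colon X_i\to W$ and $\psi\colon X_j\to W$ are maps in $\SKp$. Its \emph{limit} is the universal locale $X$ with maps $\pi_i\colon X\to X_i$ satisfying the inequalities. An equation is a pair of inequalities, so ordinary limits of perfect maps are a special case. The \emph{dual system} has the locales $X_i^{\dg}$ and the inequalities $\psi^{\dg}\pi_j\le\varphi^{\dg}\pi_i$.

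\begin{lemma}\label{lem:limit}
The limit $X$ of a system is stably compact, and a map $h\colon Z\to X$ in $\SK$ is perfect if and only if every $\pi_ih$ is. Hence $X$ is also the limit in $\SKp$, and $X^{\dg}$ is the limit of the dual system.
\end{lemma}
\begin{proof}
The frame $\Omega X$ is generated by homomorphisms $\pi_i^*$ subject to $\pi_i^*\varphi^*\le\pi_j^*\psi^*$. By \eqref{eq:perfect}, the homomorphisms $\Idl(\pi_i^*)\circ\wb$ satisfy the same relations. They induce a frame homomorphism $\gamma\colon\Omega X\to\Idl(\Omega X)$, and $\bigvee\circ\gamma=\id$ because this holds on generators. Thus $\gamma(a)\subseteq\down a$, and so $\gamma(\bigvee I)=\bigvee_{a\in I}\gamma(a)\subseteq I$ for each ideal $I$. Therefore $\gamma$ is left adjoint to $\bigvee$, and $X$ is stably compact with $\wb=\gamma$. The maps $\pi_i$ satisfy \eqref{eq:perfect} by construction, and \eqref{eq:perfect} for $h$ can be checked on generators. The last claim follows since $(\cdot)^{\dg}$ is an order-reversing involution of $\SKp$.
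\end{proof}

\section{Extension from finite posets}\label{sec:extension}

\begin{definition}\label{def:extension}
Let $T\colon\FPos\to\Loc$ be a monotone functor and $X$ a locale. The locale $\widehat TX$ is presented by generators $\gen fu$, where $P$ is a finite poset, $f\colon X\to P$ is a locale map, and $u\in\Omega TP$, with the following axioms:
\begin{enumerate}
\item[(E1)] $u\mapsto\gen fu$ is a frame homomorphism;
\item[(E2)] $\gen{hf}u=\gen f{(Th)^*u}$ for $h$ in $\FPos$;
\item[(E3)] $f\mapsto\gen fu$ is Scott continuous.
\end{enumerate}
For $g\colon X\to X'$, put $(\widehat Tg)^*\gen fu=\gen{fg}u$.
\end{definition}

Thus a map $Z\to\widehat TX$ is a family of Scott continuous functions
\begin{equation}\label{eq:family}
  \alpha_P\colon\Loc(X,P)\to\Loc(Z,TP),\qquad\text{natural in $P\in\FPos$.}
\end{equation}
By (E3), $\widehat T$ is a locally continuous endofunctor of $\Loc$. A natural transformation $\tau\colon T\to T'$ induces $\widehat\tau\colon\widehat T\to\widehat{T'}$ by composition with $\alpha$.

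\begin{remark}\label{rem:monotone}
Naturality alone makes $\alpha_P$ monotone. Indeed, let $P^{\le}\subseteq P\times P$ be the order relation, with projections $\pi\le\pi'$. Maps $f\le f'$ are the components of a map $m\colon X\to P^{\le}$, and $\alpha(f)=T\pi\circ\alpha(m)\le T\pi'\circ\alpha(m)=\alpha(f')$. The same argument applies to families defined only on perfect maps.
\end{remark}

\begin{lemma}\label{lem:shrink}
Let $Y$ be spectral and $P$ a finite poset. Then $\Loc(Y,P)$ is the ideal completion of the poset $\SKp(Y,P)$.
\end{lemma}
\begin{proof}
Let $Y=\Spec(S)$. A perfect map is a compact element of $\Loc(Y,P)$, because it is determined by finitely many compact opens. It remains to show that the perfect maps below a given $f\colon Y\to P$ form a directed set with join $f$. For this it suffices to prove the following. Given finitely many pairs $(U_k,a_k)$ with $U_k\in D_P$ and $a_k\in f^*U_k$, there is a lattice homomorphism $g\colon D_P\to S$ with $g(U)\in f^*U$ for all $U$ and $a_k\le g(U_k)$ for all $k$.

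We may assume that $(P,1)$ is one of the pairs. Put $I_p=f^*(\up p)$, so that $f^*U=\bigvee_{p\in U}I_p$. Choose $b_p\in I_p$ with $a_k\le\bigvee_{p\in U_k}b_p$ for all $k$. We enlarge the $b_p$ within $I_p$ until
\begin{equation}\label{eq:shrink}
  b_p\wedge b_q\le\bigvee_{w\ge p,q}b_w\qquad\text{for all $p,q\in P$.}
\end{equation}
This is trivial for comparable $p,q$. List $P$ as $p_1,\dots,p_n$ so that $p_i\le p_j$ implies $i\le j$. At step $j=1,\dots,n$, consider each $i<j$ with $p_i\not\le p_j$. We have
\[
  b_{p_i}\wedge b_{p_j}\in I_{p_i}\cap I_{p_j}=\bigvee_{w\ge p_i,p_j}I_w,
\]
so \eqref{eq:shrink} for this pair can be achieved by enlarging the $b_w$ with $w\ge p_i,p_j$. All these $w$ come after $p_j$ in the list. Hence $b_{p_1},\dots,b_{p_j}$ never change from step $j$ on, and the inequalities already obtained persist.

Now put $g(U)=\bigvee_{p\in U}b_p$. It preserves finite joins, it preserves $1$ because of the pair $(P,1)$, and it preserves binary meets by \eqref{eq:shrink}.
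\end{proof}

\begin{proposition}\label{prop:spectral}
For spectral $Y$, the locale $\widehat TY$ is the limit of the locales $TP$ over all perfect maps $Y\to P$, naturally for perfect maps. In particular, $\widehat T$ extends $T$ and preserves cofiltered limits of perfect maps between spectral locales.
\end{proposition}
\begin{proof}
A cone with vertex $Z$ is a natural family $\SKp(Y,P)\to\Loc(Z,TP)$. Its members are monotone by Remark~\ref{rem:monotone}, so by Lemma~\ref{lem:shrink} they extend uniquely to Scott continuous functions on $\Loc(Y,P)$. The extended family is natural, since both sides of $\alpha(hf)=Th\circ\alpha(f)$ are Scott continuous in $f$. This proves the first claim. Taking $Y=P$ gives $\widehat TP\cong TP$.

A cofiltered limit $Y$ of perfect maps between locales $Y_i=\Spec(S_i)$ is $\Spec(\mathrm{colim}\,S_i)$. As $D_P$ is finitely presented, $\SKp(Y,P)=\mathrm{colim}\,\SKp(Y_i,P)$. A cone for $Y$ is therefore a compatible family of cones for the $Y_i$.
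\end{proof}

\section{Finitary constructions}\label{sec:finitary}

\begin{definition}
A \emph{construction} is a functor $F\colon\SK\to\SK$ which preserves perfect maps. We write $F_{\perf}\colon\SKp\to\SKp$ for its restriction. It is \emph{finitary} if it preserves cofiltered limits of perfect maps. A \emph{morphism} of constructions is a natural transformation with perfect components.
\end{definition}

By Lemma~\ref{lem:limit}, it does not matter whether these limits are taken in $\Loc$ or in $\SKp$.

\begin{proposition}\label{prop:finitary}
If $T\colon\FPos\to\SKp$ is monotone, then $\widehat T$ restricts to a finitary construction.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:spectral} and Lemma~\ref{lem:limit}, $\widehat T$ sends spectral locales to stably compact ones, and perfect maps between them to perfect maps. For stably compact $X$, the locale $\widehat TX$ is a retract of $\widehat TX^\sharp$, so it is stably compact. The map $\widehat Tr_X$ has the left adjoint section $\widehat Ts_X$, so it is perfect. If $h\colon X\to Z$ is perfect, then so is $\widehat Th\circ\widehat Tr_X=\widehat Tr_Z\circ\widehat Th^\sharp$. Hence $\widehat Th$ is perfect by Lemma~\ref{lem:cancel}.

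Let $(X_i)$ be a cofiltered diagram in $\SKp$. Since $r$ and $s$ are natural for perfect maps, it is a retract of the diagram $(X_i^\sharp)$. Thus the comparison map $\widehat T(\lim X_i)\to\lim\widehat TX_i$ is a retract of the comparison map for $(X_i^\sharp)$. The latter is invertible by Proposition~\ref{prop:spectral}, hence so is the former.
\end{proof}

We turn to the converse. Its first step shows that the order on maps is encoded by a convergent sequence.

\begin{lemma}\label{lem:automatic}
Every finitary construction $F$ is monotone.
\end{lemma}
\begin{proof}
Let $C$ be the limit of the discrete posets $C_n=\{0,\dots,n\}$ under truncation, with projections $\pi_n$. It has points $k\in\Nat$ and $\infty$, given by $\pi_n(k)=\min(k,n)$ and $\pi_n(\infty)=n$. The open $N=\bigvee_n\pi_n^*\{0,\dots,n-1\}$ pulls back to $1$ along each $k$ and to $0$ along $\infty$.

Let $f\le g\colon X\to Z$ in $\SK$. Because $f\le g$, the formula
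\[
  e^*a=(f^*a\times C)\vee(g^*a\times N)
\]
defines a locale map $e\colon X\times C\to Z$. Let $i_k,i_\infty\colon X\to X\times C$ be the maps given by the points of $C$. Then $ei_k=g$ and $ei_\infty=f$. The projections $\rho_n\colon X\times C\to X\times C_n$ satisfy $\rho_ni_n=\rho_ni_\infty$.

Let $u\in\Omega FZ$. Since $F(X\times C)$ is the cofiltered limit of the $F(X\times C_n)$, the open $(Fe)^*u$ is a join of opens of the form $w=(F\rho_n)^*v$. Each of these satisfies
\[
  (Fi_\infty)^*w=(Fi_n)^*w\le(Fi_n)^*(Fe)^*u=(Fg)^*u .
\]
Taking the join gives $(Ff)^*u\le(Fg)^*u$.
\end{proof}

\begin{lemma}\label{lem:allmaps}
If $F$ and $G$ are monotone constructions, every natural isomorphism $\theta\colon F_{\perf}\to G_{\perf}$ is natural for all locale maps.
\end{lemma}
\begin{proof}
By \eqref{eq:factor}, it suffices to consider the maps $s_X$. Both $Gs_X$ and $\theta_{X^\sharp}\circ Fs_X\circ\theta_X^{-1}$ are left adjoint to $Gr_X$, so they are equal.
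\end{proof}

\begin{proposition}\label{prop:restrict}
Let $F$ be a construction and $H\colon\SKp\to\SKp$ a functor.
\begin{enumerate}
\item Every natural transformation from $F_{\perf}$ to $H$ defined on spectral locales extends uniquely to $\SKp$.
\item If $H$ preserves cofiltered limits, the same holds for natural transformations defined on $\FPos$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. Let $\theta$ be given on spectral locales. Since $r_Xs_X=\id$, the only possible extension is
\[
  \bar\theta_X=Hr_X\circ\theta_{X^\sharp}\circ Fs_X .
\]
If $X$ is spectral, then $\bar\theta_X=\theta_X\circ Fr_X\circ Fs_X=\theta_X$. For a perfect map $h\colon X\to Z$,
\[
  \bar\theta_Z\circ Fh
  =Hr_Z\circ\theta_{Z^\sharp}\circ Fh^\sharp\circ Fs_X
  =H(r_Zh^\sharp)\circ\theta_{X^\sharp}\circ Fs_X
  =Hh\circ\bar\theta_X .
\]
In particular, $\bar\theta_X\circ Fr_X=Hr_X\circ\theta_{X^\sharp}$ is perfect. So $\bar\theta_X$ is perfect by Lemma~\ref{lem:cancel}.

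2. For spectral $Y$, the locale $HY$ is the limit of the $HP$ over the perfect maps $g\colon Y\to P$. The cone $(\theta_P\circ Fg)_g$ induces a unique perfect map $FY\to HY$, which is natural in $Y$. Now apply item~1.
\end{proof}

\begin{theorem}\label{thm:classification}
Restriction to finite posets is an equivalence from the category of finitary constructions to the category of monotone functors $\FPos\to\SKp$, with quasi-inverse $T\mapsto\widehat T$.
\end{theorem}
\begin{proof}
Let $F$ be finitary. Its restriction $T$ is monotone by Lemma~\ref{lem:automatic}. By Propositions~\ref{prop:finitary} and~\ref{prop:restrict}, the identity of $T$ extends to transformations $F_{\perf}\to\widehat T_{\perf}$ and $\widehat T_{\perf}\to F_{\perf}$, which are mutually inverse by uniqueness. By Lemma~\ref{lem:allmaps}, $F\cong\widehat T$.

Restriction is essentially surjective by Propositions~\ref{prop:spectral} and~\ref{prop:finitary}, and faithful by Proposition~\ref{prop:restrict}. For fullness, let $\tau\colon T\to T'$ have perfect components. Then $\widehat\tau_Y$ is perfect for spectral $Y$, by Proposition~\ref{prop:spectral} and Lemma~\ref{lem:limit}. For general $X$, apply Lemma~\ref{lem:cancel} to $\widehat\tau_X\circ\widehat Tr_X=\widehat{T'}r_X\circ\widehat\tau_{X^\sharp}$.
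\end{proof}

\section{De Groot duality}\label{sec:duality}

\subsection{Duals of constructions}

\begin{definition}
The \emph{conjugate} of a functor $H\colon\SKp\to\SKp$ is $H^\dagger X=H(X^{\dg})^{\dg}$. The conjugate of $T\colon\FPos\to\SKp$ is $T^\dagger P=T(P^{\op})^{\dg}$. A \emph{dual} of a construction $F$ is a construction $G$ with $G_{\perf}\cong F_{\perf}^\dagger$. Equivalently, $F(X)^{\dg}\cong G(X^{\dg})$ naturally for perfect maps.
\end{definition}

Conjugation is an involution, covariant on natural transformations. It sends monotone functors to monotone functors, because the order is reversed twice.

\begin{theorem}\label{thm:spectral}
Let $F$ and $G$ be arbitrary constructions. Every natural isomorphism $F(Y)^{\dg}\cong G(Y^{\dg})$ on spectral locales and perfect maps extends uniquely to a natural isomorphism on $\SKp$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:restrict}, transformations out of $G_{\perf}$ or $F_{\perf}$, into any functor, extend uniquely from spectral locales. Since $(\cdot)^{\dg}$ preserves spectral locales, the same is true of transformations out of $F_{\perf}^\dagger$. So an isomorphism between $G_{\perf}$ and $F_{\perf}^\dagger$ on spectral locales extends in both directions. The two extensions are mutually inverse by uniqueness.
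\end{proof}

\begin{theorem}\label{thm:main}
Let $F$ be a finitary construction, with restriction $T$ to finite posets.
\begin{enumerate}
\item For any finitary construction $G$, every natural isomorphism $F(P)^{\dg}\cong G(P^{\op})$ on finite posets extends uniquely to a natural isomorphism $F(X)^{\dg}\cong G(X^{\dg})$ on $\SKp$.
\item The finitary construction $F^{\dg}:=\widehat{T^\dagger}$ is a dual of $F$, and every dual of $F$ is isomorphic to it.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Both $G_{\perf}$ and $F_{\perf}^\dagger$ preserve cofiltered limits, the latter by Lemma~\ref{lem:limit}. Each spectral locale is the canonical cofiltered limit of finite posets. Hence an isomorphism between these functors on $\FPos$ extends uniquely to spectral locales, and Theorem~\ref{thm:spectral} applies.

2. The functor $T$ is monotone by Lemma~\ref{lem:automatic}, hence so is $T^\dagger$. Thus $\widehat{T^\dagger}$ is a finitary construction extending $T^\dagger$, and it is a dual of $F$ by item~1. Any dual $G$ has $G_{\perf}\cong F_{\perf}^\dagger$, so it is finitary and restricts to $T^\dagger$. By Theorem~\ref{thm:classification}, $G\cong\widehat{T^\dagger}$.
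\end{proof}

\begin{corollary}\label{cor:monad}
The assignment $F\mapsto F^{\dg}$ is an involution of the category of finitary constructions, up to isomorphism, and $(FG)^{\dg}\cong F^{\dg}G^{\dg}$. If $F$ is a monad with perfect unit and multiplication, then so is $F^{\dg}$.
\end{corollary}
\begin{proof}
Finitary constructions are closed under composition. On them, $F\mapsto F_{\perf}$ is full and faithful, by Theorem~\ref{thm:classification} and Proposition~\ref{prop:restrict}. Finally, $(\cdot)^\dagger$ is an involution which preserves identities and composites of functors and of natural transformations.
\end{proof}

\subsection{The hypothesis on limits}\label{sec:nonfinitary}

In this subsection we reason classically. We may then identify $\SKp$ with the category of compact ordered spaces and continuous monotone maps. The stably compact topology consists of the open upper sets, and $(\cdot)^{\dg}$ reverses the order~\cite[Chapter~9]{GLbook}.

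\begin{theorem}\label{thm:counter}
There is a locally continuous construction $F$ which has no dual. Moreover, there is a finitary construction $G$, necessarily not a dual of $F$, with $F(P)^{\dg}\cong G(P^{\op})$ naturally on finite posets.
\end{theorem}
\begin{proof}
Let $A=\Nat\cup\{\infty\}$ be the one-point compactification of $\Nat$. Define
\[
  FX=\beta\bigl(\pi_0\,\Loc(A,X)\bigr),
\]
where $\pi_0$ is the set of connected components of a poset and $\beta$ is the Stone--\v Cech compactification of a discrete set. Continuous maps between compact Hausdorff spaces are perfect, and $f\le g$ implies $Ff=Fg$. So $F$ is a locally continuous construction.

Let $B=\Nat\cup\{a,b,c\}$ be the following compact ordered space. The even numbers converge to $a$, the odd numbers converge to $b$, and all points other than $a,b$ are isolated. The only strict inequalities are $a<c$ and $b<c$. Let $p\colon B\to A$ be the perfect map which fixes $\Nat$ and sends $a,b,c$ to $\infty$.

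Each of $a,b,c$ lies in an open upper set which omits infinitely many numbers. Hence $p$ has no section in $\SK$. The poset $\Loc(A,A)$ is discrete, so $\id_A$ is an isolated point of $FA$ outside the image of $Fp$. Thus $Fp$ is not surjective.

On the other hand, an open lower set containing $c$ contains $a$ and $b$, and so almost all numbers. Hence $p^{\dg}$ has a section in $\SK$, sending $\infty$ to $c$. If $F$ had a dual $G$, then $G(p^{\dg})\cong(Fp)^{\dg}$ would have a section, and $Fp$ would be surjective. So $F$ has no dual. For the last claim, take $G=\widehat{T^\dagger}$, where $T$ is the restriction of $F$.
\end{proof}

The obstruction just used is essentially the only one, once naturality is taken into account.

\begin{proposition}\label{prop:criterion}
Let $F$ be a monotone construction and $H=F_{\perf}^\dagger$. Then $F$ has a monotone dual if and only if the maps $Hr_X$ have left adjoint sections $\sigma_X$ in $\SK$ which are natural for perfect maps. A monotone dual is unique up to isomorphism.
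\end{proposition}
\begin{proof}
Uniqueness is Lemma~\ref{lem:allmaps}. If $G$ is a monotone dual, the maps $Gs_X$ provide the sections. Conversely, for $f\colon X\to Z$ put $k=r_Zf^\sharp$ and $Gf=Hk\circ\sigma_X$. This is monotone in $f$. It equals $Hf$ for perfect $f$, since then $k=fr_X$.

The maps $\sigma_{X^\sharp}\circ\sigma_X$ and $H((s_X)^\sharp)\circ\sigma_X$ are left adjoint to $H(r_X\circ r_{X^\sharp})$ and $H(r_X\circ(r_X)^\sharp)$, respectively. These two maps coincide by naturality of $r$, hence so do their left adjoints. Using $ks_X=f$, we obtain
\[
  \sigma_Z\circ Gf=Hk^\sharp\circ\sigma_{X^\sharp}\circ\sigma_X
  =H((ks_X)^\sharp)\circ\sigma_X=Hf^\sharp\circ\sigma_X .
\]
For $g\colon Z\to W$, it follows that $Gg\circ Gf=H(r_Wg^\sharp f^\sharp)\circ\sigma_X=G(gf)$.
\end{proof}

The hypothesis on limits also follows from conditions which are often easier to check.

\begin{proposition}\label{prop:normal}
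A locally continuous construction $F$ which preserves perfect embeddings and perfect surjections is finitary.
\end{proposition}
\begin{proof}
Let $T$ be the restriction of $F$. The families $\alpha_P(f)=Ff$ define a natural transformation $c\colon F\to\widehat T$. Since $c_X$ is a retract of $c_{X^\sharp}$, it suffices to show that $c_Y$ is invertible for spectral $Y$.

In Proposition~\ref{prop:spectral} we may restrict the limit to the surjective perfect maps $g\colon Y\to P$. For a point $(t_g)$ of this limit, the sets $(Fg)^{-1}(t_g)$ form a filtered family of non-empty closed subsets of the compact ordered space $FY$. They have a common point, so $c_Y$ is surjective.

The compact opens of $Y$ give a perfect embedding $Y\to\Sier^I$. The identity of $\Sier^I$ is the directed join of the maps which set the coordinates outside a finite set $J\subseteq I$ to $0$, and these factor through the projections to $\Sier^J$. By local continuity, $\Omega F(\Sier^I)$ is generated by inverse images of opens of the $F(\Sier^J)$. The same then holds for its quotient $\Omega FY$, so $c_Y$ is an embedding.
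\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Capacities}\label{sec:capacity}

Let $R$ be a stably compact locale. A \emph{law} for $R$ is a tuple $(t_1,\dots,t_k;\varphi,\psi)$, where the $t_j$ are lattice terms in $n$ variables and $\varphi,\psi\colon R^k\to W$ are maps in $\SKp$. A function $\mu$ from a distributive lattice $S$ to $\Loc(Z,R)$ \emph{satisfies} the law if
\[
  \varphi\bigl(\mu(t_1(\vec a)),\dots,\mu(t_k(\vec a))\bigr)\le
  \psi\bigl(\mu(t_1(\vec a)),\dots,\mu(t_k(\vec a))\bigr)
  \qquad\text{for all $\vec a\in S^n$.}
\]
The \emph{dual law}, for $R^{\dg}$, is $(t_1^\circ,\dots,t_k^\circ;\psi^{\dg},\varphi^{\dg})$, where $t^\circ$ is obtained from $t$ by exchanging $\wedge$ with $\vee$ and $0$ with $1$.

\begin{theorem}\label{thm:capacity}
Let $E$ be a set of laws for $R$, and $E^{\dg}$ the set of their duals. For each locale $X$ there is a locale $M_{R,E}(X)$ such that maps $Z\to M_{R,E}(X)$ correspond naturally to Scott continuous functions $\Omega X\to\Loc(Z,R)$ satisfying $E$. The functor $M_{R,E}$ restricts to a finitary construction, and
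\[
  M_{R,E}(X)^{\dg}\cong M_{R^{\dg},E^{\dg}}(X^{\dg})
\]
naturally in $X\in\SKp$.
\end{theorem}
\begin{proof}
Let $TP$ be the sublocale of the product $R^{D_P}$ defined by the inequalities which say that $\mu\colon D_P\to\Loc(Z,R)$ is monotone and satisfies $E$. Let $Th$ send $\mu$ to $\mu\circ h^{-1}$. By Lemma~\ref{lem:limit}, applied first to the product and then to the inequalities, $T$ is a monotone functor $\FPos\to\SKp$.

We show that $\widehat TX$ has the required property. A Scott continuous $\mu$ satisfying $E$ gives a family \eqref{eq:family} by $\alpha_P(f)(U)=\mu(f^*U)$. Conversely, given $\alpha$, put $\mu(a)=\alpha_\Sier(\chi_a)(\{1\})$, which is Scott continuous in $a$. Naturality along $\chi_U\colon P\to\Sier$ gives $\alpha_P(f)(U)=\mu(f^*U)$. Applying this to $f=(\chi_{a_1},\dots,\chi_{a_n})\colon X\to\Sier^n$ shows that $\mu$ satisfies $E$. The two passages are mutually inverse, so we may take $M_{R,E}=\widehat T$.

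By Lemma~\ref{lem:limit}, $T^\dagger P$ is the sublocale of $(R^{\dg})^{D_{P^{\op}}}$ defined by the reversed inequalities. Complementation is an anti-isomorphism $D_{P^{\op}}\to D_P$, natural in $P$. Reindexing along it turns the reversed inequalities into monotonicity and the laws $E^{\dg}$. Hence $T^\dagger$ is the functor associated with $(R^{\dg},E^{\dg})$, and Theorem~\ref{thm:main} applies.
\end{proof}

The dualities of powerlocales and valuations in~\cite[Section~7]{Kawai} are the following special cases. We identify $\Sier^{\dg}$ with $\Sier$, which exchanges $\wedge$ and $\vee$.
\begin{enumerate}
\item For $R=\Sier$ and $E=\emptyset$ we get the double powerlocale, which is self-dual. The laws $\mu(1)=1$ and $\mu(a\wedge b)=\mu(a)\wedge\mu(b)$ give the upper powerlocale, and their duals give the lower one.
\item For $R=\Sier^2$, write $\mu=(\Box,\Diamond)$. The Vietoris powerlocale is defined by the upper laws for $\Box$, the lower laws for $\Diamond$, and
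\[
  \Box a\wedge\Diamond b\le\Diamond(a\wedge b),\qquad
  \Box(a\vee b)\le\Box a\vee\Diamond b .
\]
This set of laws is self-dual after exchanging the two factors.
\item Let $R$ be the lower reals in $[0,\infty]$, so that $R^{\dg}$ is the upper reals. Addition is perfect and its dual is addition, since it is a monotone map of the compact ordered locale $[0,\infty]$ (see~\cite{Townsend} for the constructive correspondence). The laws $\mu(0)=0$ and $\mu(a)+\mu(b)=\mu(a\wedge b)+\mu(a\vee b)$ define valuations. Their duals define covaluations.
\item Let $R$ be the lower reals in $[0,1]$, with midpoints in place of sums. The map $x\mapsto1-x$ identifies $R^{\dg}$ with $R$. The laws of probabilistic valuations are self-dual under it. It also exchanges supermodularity and submodularity, which gives a constructive form of the convex--concave duality of games in~\cite{GL}.
\end{enumerate}
The theorem applies equally to, for instance, valuations with values in any commutative monoid in $\SKp$.

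\subsection{Preservation of compactness}

The functor $\widehat T$ is defined on all locales, and its properties there can also be read off from finite posets. For a finite poset $P$, let $|P|$ be the discrete poset on the same set and $\varepsilon_P\colon|P|\to P$ the identity function.

\begin{theorem}\label{thm:compact}
Let $T\colon\FPos\to\Loc$ be monotone. Suppose that each $TP$ is compact and each $(T\varepsilon_P)^*$ is injective. Then $\widehat TX$ is compact for every compact locale $X$.
\end{theorem}
\begin{proof}
The locale maps $X\to P$ form a cofiltered category, since $\FPos$ has finite limits which are limits in $\Loc$. Let $A$ be the filtered colimit of the distributive lattices $\Omega TP$ over it, and write $[f,u]$ for its elements. Then $[f,u]=1$ if and only if $f=hf'$ for some $f'\colon X\to Q$ and some $h\colon Q\to P$ in $\FPos$ with $(Th)^*u=1$. As in Remark~\ref{rem:monotone}, $[f,u]$ is monotone in $f$. Hence $\Omega\widehat TX$ is the free frame on the lattice $A$ subject to the relations
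\[
  \text{(i)}\quad[f,\textstyle\bigvee_iu_i]\le\bigvee_i[f,u_i],
  \qquad\qquad
  \text{(ii)}\quad[\textstyle\bigvee_if_i,u]\le\bigvee_i[f_i,u],
\]
for directed families $(u_i)$ and $(f_i)$. We claim that each such relation $a\le\bigvee_ia_i$ satisfies
\begin{equation}\label{eq:claim}
  a\vee c=1\implies\exists i\,(a_i\vee c=1)\qquad\text{for all $c\in A$.}
\end{equation}

Let $c=[g,v]$ with $g\colon X\to P'$. Pairing with $g$ and passing to $P\times P'$ shows that $a\vee c\le\bigvee_i(a_i\vee c)$ is a relation of the same kind. So we may assume $c=0$. In case (i), the claim follows from the description of $[f,u]=1$ and the compactness of $TQ$.

In case (ii), write $\bigvee_if_i=hf'$ with $h\colon Q\to P$ and $(Th)^*u=1$. Let $U$ be the upper set generated by $h(Q)$, with inclusion $\iota\colon U\to P$. Then $\bigvee_if_i^*U=1$. As $X$ is compact, $f_i^*U=1$ for some $i$, and this $f_i$ factors through $\iota$. Choose a function $k\colon|U|\to Q$ with $hk\le\iota\varepsilon_U$. Since $T$ is monotone,
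\[
  (T\varepsilon_U)^*(T\iota)^*u\ge(Tk)^*(Th)^*u=1 .
\]
Hence $(T\iota)^*u=1$, and so $[f_i,u]=1$. This proves \eqref{eq:claim}.

Now consider the Jacobson radical nucleus on $\Idl(A)$ (cf.\ Johnstone~\cite{JohnstoneMax}):
\[
  j(I)=\{a\in A\mid\forall c\,(a\vee c=1\to\exists b\in I\,(b\vee c=1))\}.
\]
Taking $a=1$ and $c=0$ shows that $j(I)=A$ implies $1\in I$. By \eqref{eq:claim}, the lattice homomorphism $a\mapsto j(\down a)$ into the frame of fixed points of $j$ respects (i) and (ii). It therefore induces a frame homomorphism on $\Omega\widehat TX$.

Suppose that a directed family of opens covers $\widehat TX$. Let $I$ be the ideal of elements of $A$ which lie below some member of the family. Every open is a join of elements of $A$, so $I$ has join $1$ in $\Omega\widehat TX$. Applying the homomorphism gives $j(I)=A$. Thus $1\in I$, and some member of the family is $1$.
\end{proof}

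\subsection{Generalised powerlocales}\label{sec:VVV}

In this subsection we reason classically, as in~\cite{VVV}. Let $K\colon\Set\to\Set$ preserve inclusions and weak pullbacks, and suppose that each $KS$ is the union of the sets $KB$ for finite $B\subseteq S$. For a relation $\rho\subseteq S\times S'$, its \emph{lifting} $\overline K(\rho)$ is the image of $K\rho$ in $KS\times KS'$. Lifting is monotone, sends the graph of $f$ to the graph of $Kf$, and commutes with converse, composition, and restriction to subsets~\cite[Section~2.3]{VVV}. Any instance of $\overline K(\rho)$ is witnessed by a finite subrelation of $\rho$.

Write $\Pow$ and $\Fin$ for the sets of subsets and of finite subsets. For a frame $L$, the frame $V_KL$ of~\cite[Section~3]{VVV} has generators $\nabla\alpha$ for $\alpha\in KL$, with the following relations:
\begin{align*}
  (\nabla1)&& \nabla\alpha&\le\nabla\beta
    &&(\alpha\lift{\le}\beta),\\
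  (\nabla2)&& \textstyle\bigwedge_{\gamma\in\Gamma}\nabla\gamma
    &\le\textstyle\bigvee\{\nabla(K{\bigwedge})\Psi\mid\Psi\in\mathrm{SRD}(\Gamma)\}
    &&(\Gamma\in\Fin(KL)),\\
  (\nabla3)&& \textstyle\nabla(K{\bigvee})\Phi
    &\le\textstyle\bigvee\{\nabla\beta\mid\beta\lift{\in}\Phi\}
    &&(\Phi\in K\Pow L).
\end{align*}
Here $\mathrm{SRD}(\Gamma)$ is the set of $\Psi\in K\Fin(B)$ with $\gamma\lift{\in}\Psi$ for all $\gamma\in\Gamma$, and $B$ is the least finite subset of $L$ with $\Gamma\subseteq KB$. A homomorphism $f$ acts by $\nabla\alpha\mapsto\nabla(Kf)\alpha$. We also regard $V_K$ as a functor on locales.

By $(\nabla1)$, the relation $(\nabla2)$ is an equality, because $\gamma\lift{\in}\Psi$ implies $(K\bigwedge)\Psi\lift{\le}\gamma$. So every element of $V_KL$ is a join of generators.

For a finite poset $P$, let $K'P$ be the locale of upper sets of the preorder $(KP,\overline K(\le))$. This is the posetification of $K$ in the sense of Balan, Kurz, and Velebil~\cite{BKV}. It defines a monotone functor $K'\colon\FPos\to\Loc$. The next lemma is a positive analogue of the one-step completeness of the cover modality~\cite{KKV}.

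\begin{lemma}\label{lem:onestep}
The assignment $\nabla\alpha\mapsto\|\alpha\|=\{t\in KP\mid t\lift{\in}\alpha\}$ extends to an isomorphism $V_KD_P\cong\Omega K'P$, natural in $P$.
\end{lemma}
\begin{proof}
Write $D=D_P$. Lifting the implication $p\ge q\in a\Rightarrow p\in a$ shows that $\|\alpha\|$ is an upper set. Lifting $p\in a\subseteq b\Rightarrow p\in b$ verifies $(\nabla1)$. Lifting $p\in\bigvee A\Leftrightarrow\exists a\,(p\in a\in A)$ verifies $(\nabla3)$. For $(\nabla2)$, let $t\in\|\gamma\|$ for all $\gamma\in\Gamma$. Define $\phi\colon P\to\Fin(B)$ by $\phi(p)=\{b\in B\mid p\in b\}$, and put $\Psi=(K\phi)t$. For $b\in B$, $p\in b$ implies $b\in\phi(p)$, so $\Psi\in\mathrm{SRD}(\Gamma)$. Since $p\in\bigwedge\phi(p)$, we have $t\in\|(K\bigwedge)\Psi\|$. Thus we obtain a frame homomorphism. It is natural in $P$, by lifting $h(q)\in a\Leftrightarrow q\in h^{-1}a$.

Let $\up\colon P\to D$ send $p$ to $\up p$, and define a join-preserving map
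\[
  \xi\colon\Omega K'P\to V_KD,\qquad\xi(U)=\bigvee_{t\in U}\nabla(K\up)t .
\]
The set $\|(K\up)t\|$ is the principal upper set of $t$, so $\xi$ is a section of the homomorphism. It remains to show that $\xi\|\alpha\|=\nabla\alpha$. The inequality $\le$ follows from $(\nabla1)$, since $p\in a$ implies $\up p\subseteq a$. For the converse, put $\delta(a)=\{\up p\mid p\in a\}$, so that $\bigvee\circ\,\delta=\id$. The elements $\beta$ with $\beta\lift{\in}(K\delta)\alpha$ are exactly the $(K\up)t$ with $t\in\|\alpha\|$. Now apply $(\nabla3)$ to $\Phi=(K\delta)\alpha$.
\end{proof}

\begin{proposition}\label{prop:VVV}
The functors $V_K$ and $\widehat{K'}$ on $\Loc$ are naturally isomorphic.
\end{proposition}
\begin{proof}
Let $L=\Omega X$. By Lemma~\ref{lem:onestep}, we may write the generators of $\widehat{K'}X$ as $\gen fu$, where $f\colon D\to L$ is a homomorphism from a finite distributive lattice and $u\in V_KD$. Put $e\gen fu=(V_Kf)u$. This respects (E1) and (E2), and it is monotone in $f$ by $(\nabla1)$.

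For (E3), let $f=\bigvee_if_i$ be a directed join and $\alpha\in KD$. Put $\delta(d)=\{f_i(d)\}_i\in\Pow L$. By $(\nabla3)$,
\[
  \nabla(Kf)\alpha\le\bigvee\{\nabla\beta\mid\beta\lift{\in}(K\delta)\alpha\}.
\]
Each such $\beta$ is related to $\alpha$ by the lifting of a finite set of pairs $(b,d)$ with $b\in\delta(d)$. By directedness, there is one $i$ with $b\le f_i(d)$ for all these pairs, so $\beta\lift{\le}(Kf_i)\alpha$. Hence $\nabla(Kf)\alpha\le\bigvee_i\nabla(Kf_i)\alpha$. Thus $e$ defines a frame homomorphism $\Omega\widehat{K'}X\to V_KL$, which is natural in $X$.

Conversely, put $e'(\nabla\alpha)=\gen{\iota_D}{\nabla\alpha}$, where $\iota_D\colon D\to L$ is the inclusion of a finite sublattice with $\alpha\in KD$. By (E2), this is independent of $D$. Factoring a homomorphism $f$ through its image shows, again by (E2), that
\begin{equation}\label{eq:eprime}
  e'(\nabla(Kf)\alpha)=\gen f{\nabla\alpha}.
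\end{equation}
Each instance of $(\nabla1)$ or $(\nabla2)$ is an instance in a finite sublattice of $L$, and so is each instance of $(\nabla3)$ with $\Phi\in K\Fin(L)$. These are therefore respected by $e'$.

For general $\Phi$, choose a finite $\mathcal A\subseteq\Pow L$ with $\Phi\in K\mathcal A$. Let $\eta\colon\mathcal A\to D$ be the inclusion into the free distributive lattice on $\mathcal A$. For each choice $c$ of finite subsets $c(A)\subseteq A$, where $A\in\mathcal A$, define $f_c\colon D\to L$ by $f_c(\eta A)=\bigvee c(A)$. The $f_c$ are directed, and their join $f$ satisfies $f(\eta A)=\bigvee A$. By \eqref{eq:eprime} and (E3),
\[
  e'\bigl(\nabla(K{\textstyle\bigvee})\Phi\bigr)
  =\gen f{\nabla(K\eta)\Phi}
  =\bigvee_c\gen{f_c}{\nabla(K\eta)\Phi}
  =\bigvee_ce'\bigl(\nabla(K{\textstyle\bigvee})(Kc)\Phi\bigr).
\]
We have $(Kc)\Phi\in K\Fin(L)$, and $\beta\lift{\in}(Kc)\Phi$ implies $\beta\lift{\in}\Phi$. So $e'$ respects $(\nabla3)$. The homomorphisms $e$ and $e'$ are mutually inverse on generators by \eqref{eq:eprime}.
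\end{proof}

\begin{theorem}\label{thm:VVV}
The following are equivalent:
\begin{enumerate}
\item $K$ sends finite sets to finite sets;
\item $V_K$ preserves compactness;
\item $V_K$ preserves stable compactness.
\end{enumerate}
In this case $V_K$ restricts to a finitary construction, and $V_K(X)^{\dg}\cong V_K(X^{\dg})$ naturally in $X\in\SKp$.
\end{theorem}
\begin{proof}
For a finite discrete $P$, Lemma~\ref{lem:onestep} shows that $V_KP$ is the discrete locale on $KP$. So each of 2 and 3 implies 1.

Assume 1. Then each $K'P$ is a finite poset, and $(K'\varepsilon_P)^*$ is the inclusion of the upper sets into all subsets of $KP$. By Proposition~\ref{prop:VVV}, item~2 follows from Theorem~\ref{thm:compact}, and item~3 and finitariness follow from Proposition~\ref{prop:finitary}. Lifting commutes with converse, so $K'(P^{\op})\cong(K'P)^{\op}$ naturally in $P$. Theorem~\ref{thm:main} now gives the duality.
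\end{proof}

The implication from 1 to 2 is the conjecture of~\cite{VVV}. Since $V_K$ preserves regularity~\cite[Section~4.2]{VVV}, it follows that $V_K$ also preserves compact regular locales when $K$ preserves finite sets. For $K=\Fin$, the functor $V_K$ is the Vietoris powerlocale, and we recover its self-duality.

\end{document}
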